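\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\supp}{supp}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for the Stacker Crane Problem\\ Parameterized by Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Stacker Crane Problem (SCP), a crane that holds one object at a time must serve $p$ transport requests on a weighted graph with $m$ edges by a shortest closed tour. Chen, Shi and Xu solved SCP in $O(\MST(m)+p)$ time on every fixed topology. For cycle rank $r$ and $k$ branch vertices, their bound hides the factor $2^{O(2^r)}+(2r+1)^r2^k$.

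We reduce this factor to $3^r2^k$, up to a polynomial in the size of the topology, and prove that neither base can be lowered unless the Strong Exponential Time Hypothesis fails. The main step is to show that the circulation of an optimal tour is a cheapest one in its residue class modulo $3$. We also replace $k$ by a parameter $\tau\le k$ that can be much smaller. Reductions that work inside any prescribed topology show that the exponent $r+\tau$ is right up to a constant factor under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

A stacker crane moves along the aisles of a warehouse and carries one item at a time. Each item has a pickup point and a delivery point, and it cannot be set down on the way. The stacker crane problem (SCP) asks for a shortest closed tour that delivers all items, where the aisles are given as a weighted graph.

Frederickson, Hecht and Kim \cite{FHK78} introduced the problem and gave a $9/5$-approximation algorithm. Exact algorithms depend strongly on the shape of the graph. Atallah and Kosaraju \cite{AK88} solved SCP on paths and cycles, and Frederickson \cite{Fre93} showed that both cases have the complexity of the minimum spanning tree problem. On trees, Frederickson and Guan \cite{FG93} proved NP-hardness.

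The closest work to ours is by Chen, Shi and Xu \cite{CSX}. They extended the running time for paths and cycles to the subdivisions of any fixed graph. Their algorithm is optimal as a function of the input size, but its constant is
\[
2^{O(2^r)}+(2r+1)^r\,2^k,
\]
where $r$ is the cycle rank and $k$ is the number of vertices of degree at least $3$. The first term pays for finding a min-cost circulation in linear time. The second pays for searching the circulations near it. They pointed to both terms as targets for improvement, and suggested that the costs might be used to shorten the search.

Proximity to a min-cost flow is also used for many-visits TSP and connected flow \cite{KLNSW,MNSS}. Bla\v{z}ej et al.\ \cite{BFFRS} solve directed waypoint routing in $r^{O(r)}$ time plus a polynomial, where $r$ is the cycle rank of the whole input graph. In SCP the requests may join arbitrary vertices, and they do not count towards $r$.

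\paragraph*{Our Contributions}

We determine the dependence of the running time on the topology. Let $m$ be the number of edges, let $p$ be the number of requests, and let $h$ be the number of edges left after all vertices of degree $2$ are suppressed. Theorem~\ref{thm:main} solves SCP deterministically in time
\[
O\bigl(3^r\MST(m)+p\bigr)+3^r\,2^{\tau}\,h^{O(1)},
\]
where all constants are absolute. The parameter $\tau\le k$ is the least number of branch vertices that must be set aside so that the remaining ones have degree $3$ and are pairwise non-adjacent in the topology. In particular, SCP is polynomial on some classes with unboundedly many branch vertices. Along the way, we find a min-cost circulation in $O(m+p)+r^{O(1)}$ time.

Theorem~\ref{thm:lower} gives matching lower bounds, already for unit edge costs. Under the Strong Exponential Time Hypothesis (SETH), no algorithm runs in $(3^r2^k)^{1-\eps}m^{O(1)}$ time, whatever the ratio of $k$ to $r$. The base $3$ is necessary even with one branch vertex, and even if the topologies are prescribed in advance, for instance as ladders or grids. For prescribed topologies, the Exponential Time Hypothesis (ETH) also excludes time $2^{o(r+\tau)}m^{O(1)}$.

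\section{Preliminaries}

We follow the terminology of \cite{CSX}. The \emph{base graph} $B=(V,E)$ is a connected simple graph with $n$ vertices and $m\ge1$ edges. A \emph{request} is an arc on $V$.

\begin{problem}[Stacker Crane Problem (SCP)]
Given $B$, positive edge costs $c$, and a list $R$ of $p\ge1$ requests, find a cheapest closed walk in the mixed graph $(V,E\cup R)$ that uses every request exactly once.
\end{problem}

We call any closed walk that uses every request exactly once a \emph{tour}. All tours pay the same for the requests, so we count only the cost of the edges, and write $\OPT$ for its minimum. An optimal tour may have $\Theta(np)$ steps. We therefore report how often it crosses each edge in each direction. Any Euler tour of the resulting directed multigraph is optimal.

Arithmetic operations and comparisons take unit time. We write $\MST(m)$ for the time needed to find a minimum spanning forest of a multigraph with at most $m$ edges, with ties broken by edge index.

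A \emph{branch vertex} has degree at least $3$, and $k$ is the number of branch vertices. The \emph{topology} of $B$ is the multigraph $H$ obtained by suppressing all vertices of degree $2$. The topology of a cycle is a loop. We put $h=|E(H)|$, and SCP$(H)$ denotes SCP on base graphs with topology $H$.

\begin{definition}
A \emph{branch cover} is a set of branch vertices that contains every vertex of degree at least $4$, and at least one end of every edge of $H$ that joins two distinct branch vertices. The minimum size of a branch cover is $\tau=\tau(H)$.
\end{definition}

Clearly $\tau\le k$. For trees of maximum degree $3$ we have $\tau\le k/2$. If we attach two new leaves to every leaf of a large star, then $k$ is large and $\tau=1$.

\subsection{Circulations}

Fix a reference direction on each edge. A \emph{circulation} is a function $f:E\to\Z$ that satisfies flow conservation when every request carries one unit. Its cost is $c(f)=\sum_e c(e)|f(e)|$. An edge is \emph{idle} in $f$ if $f(e)=0$, and the other edges form $\supp(f)$. The \emph{homology class} $[f]$ consists of the tours whose net number of forward traversals of each edge $e$ is $f(e)$.

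A tour in $[f]$ that uses an idle edge must cross it in both directions. Accordingly, for $F\subseteq E$ let
\[
c_F(f)=c(f)+2\sum_{e\in F:\ f(e)=0}c(e).
\]

\begin{lemma}\label{lem:basic}
Let $f$ be a circulation and $F\subseteq E$.
\begin{enumerate}
\item[(a)] A tour in $[f]$ that uses every edge of $F$ costs at least $c_F(f)$.
\item[(b)] If all requests lie in one component of $(V,R\cup F\cup\supp(f))$, then $\OPT\le c_F(f)$. If equality holds, then $[f]$ contains a min-cost tour.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows edge by edge. For (b), take the requests, $|f(e)|$ copies of each edge $e$ in the direction of its flow, and two opposite copies of each idle edge of $F$. This directed multigraph is balanced and costs $c_F(f)$. An Euler tour of the component that contains the requests is a tour. If $c_F(f)=\OPT$, then no other component has an arc, because costs are positive. So this tour is optimal and lies in $[f]$.
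\end{proof}

\subsection{Cycle space}

The \emph{cycle space} $\mathcal Z$ of $B$ consists of the functions $E\to\Z$ that satisfy flow conservation without the requests. For any graph $G$, the cycle space is a free abelian group. Its rank $r(G)$, the \emph{cycle rank}, equals $|E(G)|-|V(G)|$ plus the number of components. We put $r=r(B)=r(H)$.

Fix a spanning tree $T$ of $B$. Let $e_1,\dots,e_r$ be the other edges, and let $C_1,\dots,C_r\in\mathcal Z$ be their fundamental cycles, with $C_i(e_i)=1$. Let $f_0$ be the circulation that returns from the head of each request to its tail along $T$. Then $\|f_0\|_\infty\le p$, and $f_0$ is found in $O(m+p)$ time by adding up the imbalances of the requests over subtrees. The circulations are exactly the functions
\[
f=f_0+\sum_{i=1}^r\lambda_iC_i,\qquad\lambda\in\Z^r.
\]
We call the numbers $\lambda_i=f(e_i)$ the \emph{coordinates} of $f$.

\subsection{Techniques}

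The algorithms of \cite{AK88,Fre93,CSX} select candidate circulations and look for the best tour in their homology classes. On a cycle, Frederickson needs three candidates. In general, Chen, Shi and Xu take the circulations within $L_\infty$ distance $r$ of a min-cost circulation, which gives at most $(2r+1)^r$ candidates.

We keep this framework and change the candidates. We split the circulations into $3^r$ residue classes modulo $3$ and keep one cheapest member of each. Section~\ref{sec:structure} shows that this suffices. The use of minima in residue classes recalls Voronoi's theorem that the facets of a lattice's Voronoi cell come from shortest vectors in the classes modulo $2$; see \cite[Chapter~21]{CS}. Each of our candidates is found by convex-cost flow computations on a graph with $O(r)$ edges. This removes the doubly exponential term.

The best tour in one homology class is given by a Steiner tree \cite{FG93,CSX}. In \cite{CSX}, that tree is found by Hakimi's method \cite{Hak71}, with one spanning tree computation for each set of branch vertices. We first shrink the instance to $O(h)$ edges, using the deletion and contraction rules of Eppstein \cite{Epp94}. We then guess only the vertices of a branch cover. The remaining ones are handled by matroid parity, following Pr\"omel and Steger \cite{PS00}.

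For the lower bounds, we build a cycle on which three values of the flow cost the same. Each value leaves a different part of the cycle idle, so the cycle acts as a ternary variable. Requests between different cycles encode the clauses.

\section{Structural result}\label{sec:structure}

\subsection{Leaders}

Two circulations are in the same \emph{residue class} if their difference lies in $3\mathcal Z$. Equivalently, their coordinates agree modulo $3$. There are $3^r$ residue classes.

\begin{definition}
The \emph{leader} of a residue class is the circulation with lexicographically smallest coordinates among the cheapest circulations in the class.
\end{definition}

Leaders exist, since only finitely many circulations cost less than a given bound. We will compare two circulations of the same class with the two circulations that trisect the segment between them. The next lemma says that convexity pays for every edge that becomes idle.

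\begin{lemma}\label{lem:trisect}
Let $g$ be a circulation, $\Delta\in\mathcal Z$ and $F\subseteq E$. Let $\pi$ be the sum of $2c(e)$ over the edges $e\in F$ with $g(e)=\Delta(e)=0$. Then
\[
c_F(g+\Delta)+c_F(g+2\Delta)\le c(g)+c(g+3\Delta)+2\pi.
\]
\end{lemma}

\begin{proof}
We compare the coefficients of $c(e)$ on the two sides. Write $x=g(e)$ and $d=\Delta(e)$. If $d=0$, the coefficients are equal, so suppose $d\ne0$. If neither $x+d$ nor $x+2d$ is zero, we need
\[
|x+d|+|x+2d|\le|x|+|x+3d|,
\]
which holds by convexity. Otherwise $x\in\{-d,-2d\}$. The left coefficient is then at most $2+|d|$, and the right one is $3|d|$. Since $|d|\ge1$, the inequality follows.
\end{proof}

\begin{theorem}\label{thm:leader}
There is a leader $g$ such that $[g]$ contains a min-cost tour.
\end{theorem}

\begin{proof}
Among the finitely many circulations whose homology class contains a min-cost tour, let $g$ have the lexicographically smallest coordinates. Let $F$ be the set of edges used by a min-cost tour in $[g]$. Suppose that the leader of the class of $g$ is $g'=g+3\Delta$ with $\Delta\ne0$.

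The set $R\cup F$ is connected. By Lemma~\ref{lem:basic}(b), both $c_F(g+\Delta)$ and $c_F(g+2\Delta)$ are at least $\OPT$. Now Lemma~\ref{lem:trisect}, the inequality $c(g')\le c(g)$, and Lemma~\ref{lem:basic}(a) give
\begin{align*}
2\,\OPT&\le c_F(g+\Delta)+c_F(g+2\Delta)\le c(g)+c(g')+2\pi\\
&\le2\bigl(c(g)+\pi\bigr)\le2c_F(g)\le2\,\OPT.
\end{align*}
Equality holds throughout. In particular $c(g')=c(g)$. Since $g'$ is the leader, the first nonzero number among $\Delta(e_1),\dots,\Delta(e_r)$ is negative. Hence $g+\Delta$ has lexicographically smaller coordinates than $g$. But $c_F(g+\Delta)=\OPT$, so $[g+\Delta]$ contains a min-cost tour by Lemma~\ref{lem:basic}(b). This contradicts the choice of $g$.
\end{proof}

\subsection{Leaders and Idle Vertices}

Let $X$ be a set of branch vertices. For a circulation $g$, let $X_g$ be the set of vertices of $X$ all of whose incident edges are idle in $g$. Our algorithm will enumerate the subsets of $X_g$, so we bound their total number over all leaders.

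\begin{proposition}\label{prop:count}
Let $\Phi(H,X)=\sum_{S\subseteq X}3^{r(H-S)}$. Then
\[
\sum_{g\text{ a leader}}2^{|X_g|}\le\Phi(H,X)\le3^r2^{|X|}.
\]
\end{proposition}

\begin{proof}
The left side counts the pairs $(g,S)$ with $S\subseteq X_g$. Fix $S$. Any two circulations $g$ with $S\subseteq X_g$ differ by an element of the cycle space of $B-S$, which has rank $r(H-S)$. Among more than $3^{r(H-S)}$ such circulations, two differ by three times such an element, so they cannot both be leaders. This proves the first inequality. The second follows from $r(H-S)\le r$.
\end{proof}

\section{The new algorithm}

\subsection{Min-Cost Circulation in a Residue Class}

We first bound the flow values that can occur.

\begin{lemma}\label{lem:bound}
If $g$ is cheapest in its residue class, then $\|g\|_\infty\le p+2m$.
\end{lemma}

\begin{proof}
Direct the edges so that $g\ge0$, and call an edge heavy if its flow is at least $3$. There is no directed cycle of heavy edges, since removing three units from it would lower the cost. Let $e=(u,v)$ be heavy, and let $U$ be the set of vertices reachable from $v$ along heavy edges. Then $e$ enters $U$, and no heavy edge leaves $U$. At most $p+2m$ units leave $U$, so $g(e)\le p+2m$.
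\end{proof}

We use the scaling algorithm of Minoux \cite{Min86}; see also \cite[Section~14.5]{AMO}. Its input is a directed graph with $a$ arcs, integer lower and upper bounds of absolute value at most $D\ge2$, and a convex cost function on each arc. It finds a cheapest integer flow that satisfies the bounds and conservation at every vertex, or reports that none exists. It uses $a^{O(1)}\log D$ arithmetic operations and function evaluations.

\begin{theorem}\label{thm:enum}
All leaders can be listed in $O(3^rm+p)+3^rr^{O(1)}$ time. A min-cost circulation can be found in $O(m+p)+r^{O(1)}$ time.
\end{theorem}

\begin{proof}
If $r=0$, the only circulation is $f_0$. Otherwise, repeatedly delete vertices of degree $1$ from $B$, and then suppress those of degree $2$. The resulting multigraph $J$ is a loop or has minimum degree at least $3$, so it has at most $3r$ edges. Each edge $P$ of $J$ stands for a path or cycle of $B$, and we choose the reference directions to agree along it. The edges $e_1,\dots,e_r$ lie in distinct edges $P_1,\dots,P_r$ of $J$, and the other edges form a spanning tree of $J$.

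Every $z\in\mathcal Z$ vanishes on the deleted edges and has a constant value $z(P)$ along each $P$. This identifies $\mathcal Z$ with the cycle space of $J$. Up to an additive constant,
\[
c(f_0+z)=\sum_{P\in E(J)}\phi_P(z(P)),\qquad\text{where }\ \phi_P(x)=\sum_{e\in P}c(e)\,|f_0(e)+x|.
\]
Each $\phi_P$ is convex. Since $|f_0(e)|\le p$, one bucket sort orders the edges of all $P$ by $f_0(e)$ in $O(m+p)$ time. Put $N=m+p$. With prefix sums of $c(e)$ and $c(e)f_0(e)$, we can then evaluate any $\phi_P$ in $O(\log N)$ time.

Fix $\rho\in\{0,1,2\}^r$ and compute $z_\rho=\sum_i\rho_iC_i$ on $J$. The corresponding residue class consists of the circulations $f_0+z_\rho+3y$ with $y\in\mathcal Z$. So we have to minimize
\[
\sum_P\phi_P\bigl(z_\rho(P)+3y(P)\bigr)
\]
over the cycle space of $J$. By Lemma~\ref{lem:bound}, we may impose $|y(P)|\le2N$. The scaling algorithm finds the minimum in $r^{O(1)}\log^2N$ time. To break ties, consider $i=1,\dots,r$ in order. Find by binary search the least upper bound on $y(P_i)$ that preserves the minimum, and keep that bound in force. This determines the leader in $r^{O(1)}\log^3N$ time. Writing out its values on $B$ takes $O(m)$ time.

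For every $A\ge2$ we have $A\log^3N=O(N+A\log^3A)$, as one sees from the cases $N\le A^2$ and $N>A^2$. Taking $A=3^rr^{O(1)}$ gives the first claim. For the second, minimize $\sum_P\phi_P(z(P))$ directly. Lemma~\ref{lem:bound} still applies, and we take $A=r^{O(1)}$.
\end{proof}

\subsection{Min-Cost Tour in a Given Homology Class}

Fix a circulation $g$. Contract each component formed by the arcs and edges of $R\cup\supp(g)$ to one vertex, called a \emph{terminal}. Let $B_g$ be the resulting multigraph, whose edges are the idle edges. Its other vertices are \emph{Steiner vertices}, and a \emph{Steiner tree} is a tree that contains all terminals.

The idle edges used by a tour in $[g]$ connect the terminals. Conversely, if $F$ is a Steiner tree, then the arcs in the proof of Lemma~\ref{lem:basic}(b) form a connected graph and yield a tour in $[g]$. Hence the minimum cost of a tour in $[g]$ is $c(g)$ plus twice the minimum cost of a Steiner tree in $B_g$. This is the reduction of \cite[Section~4.3]{CSX}. We compute a spanning forest of $(V,R)$ once, in $O(n+p)$ time, after which each $B_g$ can be built in $O(m)$ time.

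\begin{lemma}\label{lem:kernel}
In $O(\MST(m))$ time, the Steiner tree problem on $B_g$ can be reduced to an instance without loops that has $O(h)$ vertices and edges and satisfies the following. Every Steiner vertex is a branch vertex of $B$ whose incident edges are all idle, and its degree is at most its degree in $H$. Two Steiner vertices are adjacent only if they are adjacent in $H$.
\end{lemma}

\begin{proof}
A Steiner vertex has the same incident edges in $B_g$ as in $B$. Those that are not branch vertices induce a union of paths, each attached to the rest of $B_g$ by one or two edges. In the first case, delete the path. In the second, replace the path and the two edges by one edge of the same total cost. Discard all loops. The Steiner vertices now have the stated properties.

Let $A$ be the set of edges with a Steiner end, and call a terminal incident with $A$ a \emph{portal}. There are at most $2h$ edges in $A$ and at most $2h$ portals. Let $G_0$ be the subgraph induced by the terminals, and order its edges by cost and then by index. Let $F_1$ be the minimum spanning forest of $G_0$. Let $F_2$ be the minimum spanning forest of $G_0$ after all portals have been identified.

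An edge belongs to a minimum spanning forest exactly when the earlier edges do not connect its ends. So identifying vertices can only remove edges from that forest, and identifying two vertices removes at most one. Thus $F_2\subseteq F_1$ and $|F_1\setminus F_2|\le2h$.

Let $\Gamma$ be a minimum Steiner tree. Identify in $G_0$ the portals that are connected by $\Gamma\cap A$. Then $\Gamma\setminus A$ is a spanning tree of this quotient, and we may replace it by the minimum spanning tree $F'$ of the quotient. By the previous paragraph, $F_2\subseteq F'\subseteq F_1$. We can therefore delete the edges of $G_0$ outside $F_1$ and contract $F_2$. At most $4h$ edges remain, and the Steiner vertices keep their properties.
\end{proof}

Next we need the weighted linear matroid parity algorithm of Iwata and Kobayashi \cite{IK}. Its input is a list of pairs of vectors in $\mathbb F_2^d$, with a real weight for each pair. In strongly polynomial time, it finds a minimum-weight set of pairs whose vectors form a basis, or reports that none exists. The following consequence uses the approach of \cite{PS00}. We include a proof for completeness.

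\begin{lemma}\label{lem:parity}
If every Steiner vertex has degree at most $3$ and only terminals as neighbors, then a minimum Steiner tree can be found in strongly polynomial time.
\end{lemma}

\begin{proof}
A \emph{link} is an edge between two terminals, or a two-edge path between two terminals through a Steiner vertex. A \emph{claw} consists of three edges from a Steiner vertex to three distinct terminals. Represent a link with ends $u,v$ by the edge $uv$, and a claw with ends $u,v,w$ by the two edges $uv,uw$.

A minimum Steiner tree splits into links and claws whose representing edges form a spanning tree on the terminals. Conversely, any collection of links and claws with this property connects the terminals, at a cost no larger than the sum of their costs. It suffices to find a cheapest such collection.

Assign to each representing edge its incidence vector over $\mathbb F_2$, omitting the coordinate of one fixed terminal. Spanning trees then correspond to bases. Try every value $j$ for the number of links, and add $j$ new coordinates. Each claw gives one pair, made of its two vectors. Each link gives $j$ pairs, made of its vector and one of the new unit vectors. The weight of a pair is the cost of its claw or link. A basis made of pairs uses each new unit vector once, and its other vectors represent a spanning tree. So these bases describe exactly the desired collections with $j$ links.
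\end{proof}

\begin{theorem}\label{thm:class}
Given a branch cover $X$ and a spanning forest of $(V,R)$, a min-cost tour in $[g]$ can be found in $O(\MST(m))+2^{|X_g|}h^{O(1)}$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:kernel}. The Steiner vertices that belong to $X$ lie in $X_g$. For each subset of them, delete the subset and declare the others to be terminals. Since $X$ is a branch cover, Lemma~\ref{lem:parity} applies to the resulting instance. Every tree found in this way is a Steiner tree of the reduced instance. We obtain a minimum one when the deleted vertices are those avoided by an optimal tree.
\end{proof}

\subsection{Putting Everything Together}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\underline{$\textsc{SCP}(B,R,c)$:}\\[2pt]
\hspace*{1em}$X\gets$ a minimum branch cover of the topology of $B$\\
\hspace*{1em}for each of the $3^r$ residue classes\\
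\hspace*{2.5em}$g\gets$ the leader of the class\\
\hspace*{2.5em}shrink $B_g$ to $O(h)$ edges\\
\hspace*{2.5em}$F\gets$ a minimum Steiner tree of $B_g$, found by guessing within $X_g$\\
\hspace*{1em}return the tour given by a pair $(g,F)$ that minimizes $c_F(g)$
\end{minipage}}
\caption{The algorithm for SCP.}
\label{fig:algo}
\end{figure}

\begin{theorem}\label{thm:main}
SCP can be solved deterministically in time
\[
O\bigl(3^r\MST(m)+p\bigr)+3^r\,2^\tau\,h^{O(1)},
\]
where the hidden constants do not depend on the topology. The factor $3^r2^\tau$ can be replaced by $\Phi(H,X)$, where $X$ is the minimum branch cover chosen by the algorithm.
\end{theorem}

\begin{proof}
The algorithm in Figure~\ref{fig:algo} is correct by Theorem~\ref{thm:leader}. A minimum branch cover consists of the vertices of degree at least $4$ and a minimum vertex cover of the non-loop edges of $H$ between vertices of degree $3$. Branching on an uncovered edge finds it in $2^\tau h^{O(1)}$ time. We list the leaders by Theorem~\ref{thm:enum}. By Theorem~\ref{thm:class} and Proposition~\ref{prop:count}, their homology classes are searched in total time $O(3^r\MST(m))+\Phi(H,X)h^{O(1)}$. Both claims follow, since $r\le h$ and $\max(3^r,2^\tau)\le\Phi(H,X)\le3^r2^\tau$.
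\end{proof}

For fixed $H$, this is again the optimal bound $O(\MST(n)+p)$ of \cite{CSX}. The refinement by $\Phi$ matters for warehouse layouts. On a large square grid, $3^r2^\tau$ is about $6^r$, whereas $\Phi$ is much closer to $3^r$.

\begin{corollary}\label{cor:grid}
On subdivisions of square grids, SCP can be solved in $O(3^r\MST(m)+p+3.24^r)$ time.
\end{corollary}

\begin{proof}
Let $G$ be the $s\times s$ grid, so $r=(s-1)^2$. Exactly $r$ vertices $v$ have both a left and an upper neighbor. For such $v$ and $S\subseteq V(G)$, let $w_v(S)=3$ if $S$ avoids $v$ and these two neighbors, and let $w_v(S)=1$ otherwise. Inserting the vertices of $G-S$ row by row shows that $3^{r(G-S)}\le\prod_vw_v(S)$.

Finner's inequality \cite{Fin92} states that $\mathbb E\prod_vw_v\le\prod_v(\mathbb E\,w_v^3)^{1/3}$ for nonnegative functions of independent variables, provided each variable affects at most three functions. This applies to a uniformly random $S$, and $\mathbb E\,w_v^3=34/8$. Hence
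\[
\Phi(H,X)\le2^{s^2}(34/8)^{r/3}=2^{2s-1}\,34^{r/3}.
\]
Finally, $34^{1/3}<3.24$ and $h=O(s^2)$.
\end{proof}

\section{Lower bounds}

SETH asserts that for every $\eps>0$ there is a $q$ such that $q$-SAT with $N$ variables cannot be solved in $O(2^{(1-\eps)N})$ time \cite{IP01}. ETH implies that $3$-SAT with $M$ clauses cannot be solved in $2^{o(M)}$ time \cite{IPZ01}. In this section, SCP is the problem of deciding whether some tour costs at most a given threshold.

All our reductions pass through one intermediate problem. A \emph{clause system} has ternary variables $x_1,\dots,x_a\in\{-1,0,1\}$, Boolean variables $y_1,\dots,y_b$, a budget $\theta\in\{0,\dots,b\}$, and clauses $Q_1,\dots,Q_M$ with $M\ge1$. Each clause is a nonempty disjunction of literals of the forms ``$x_i\ne j$'' and ``$y_i$''. The system is \emph{satisfiable} if some assignment satisfies all clauses and makes at most $\theta$ Boolean variables true.

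\subsection{Cycles and Stars as Variables}

For the moment we allow a disconnected base graph. Lemma~\ref{lem:basic} remains valid for such graphs.

\begin{lemma}\label{lem:gadget}
A clause system can be transformed in polynomial time into an equivalent SCP instance whose costs and threshold are polynomially bounded positive integers. Its base graph $B_0$ is the disjoint union of
\begin{itemize}
\item a vertex $o$ together with $a$ cycles through $o$ that are otherwise disjoint,
\item for each $y_i$, a star with $d_i+1$ leaves, where $d_i$ is the number of clauses containing $y_i$, and
\item isolated edges and isolated vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
K=(a+1)M+\theta+1,\qquad L=2MK,\qquad\beta=6aL+2(K-1).
\]
The threshold is $\beta$. We build the following pieces and put labels on their vertices.

\emph{Stars.} The star of $y_i$ has an unlabeled center and edges of cost $1$. It has one leaf labeled $*$, and one leaf labeled $Q_\ell$ for each clause $Q_\ell$ that contains $y_i$.

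\emph{Cycles.} The cycle of $x_i$ consists of paths $P_{i,-1}$, $P_{i,0}$ and $P_{i,1}$, directed from $o$ to $u_i$, from $u_i$ to $v_i$, and from $v_i$ to $o$, respectively. The vertices $o,u_i,v_i$ are labeled $*$. Each $P_{i,j}$ begins with $2M$ edges of cost $K$, whose vertices are labeled
\[
*,\ z_{i,j,1},\ *,\ z_{i,j,2},\ \dots,\ *,\ z_{i,j,M},\ *.
\]
For $j=\pm1$ this is the whole path. The path $P_{i,0}$ ends with three more edges of cost $L$. The two inner vertices of this last part get \emph{private} labels, each used only once.

\emph{Wires.} For each triple $(i,j,\ell)$ there is an isolated edge of cost $1$, called a wire. One end is labeled $z_{i,j,\ell}$. The other is labeled $Q_\ell$ if this clause contains $x_i\ne j$, and $*$ otherwise.

\emph{Requests.} For each label, add an isolated vertex with that label, and join it by two opposite requests to every other vertex with that label. Also add the requests $(u_i,o)$ and $(v_i,o)$ for every $i$. The components formed by the requests are exactly the classes of equally labeled vertices.

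Opposite requests cancel in the conservation equations. So the circulations are exactly the functions that vanish on stars and wires and have the value $x_i-j$ on $P_{i,j}$, for arbitrary integers $x_1,\dots,x_a$. The flow on the $i$th cycle costs
\[
L|x_i+1|+4L|x_i|+L|x_i-1|=
\begin{cases}2L&\text{if }x_i=0,\\ 6L|x_i|&\text{otherwise.}\end{cases}
\]
If $x_i=0$, a tour must use at least two of the three idle edges of cost $L$ to reach the private labels, which adds $4L$. Hence each cycle contributes at least $6L$ to any tour, not counting idle edges of cost $K$.

Suppose that $(x,y)$ satisfies the system, and let $g$ be the circulation given by $x$. Let $F$ consist of the following edges:
\begin{itemize}
\item two edges of cost $L$ on each cycle with $x_i=0$;
\item the $aM$ wires $(i,x_i,\ell)$;
\item the edge to the leaf $*$ in the star of each true $y_i$;
\item for each clause, the wire or star edge of one of its true literals.
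\end{itemize}
The labels $z_{i,j,\ell}$ with $j\ne x_i$, and the private labels of cycles with $x_i\neq0$, are joined to $*$ by $\supp(g)$. The edges of $F$ connect all other labels. Moreover, $c_F(g)\le6aL+2(aM+\theta+M)=\beta$. By Lemma~\ref{lem:basic}(b), some tour costs at most $\beta$.

Conversely, consider a tour of cost at most $\beta<6aL+2K$, and let $x$ describe its circulation. By the bound for each cycle, every $x_i$ lies in $\{-1,0,1\}$. For the same reason, the tour uses no idle edge of cost $K$ and at most $K-1$ distinct edges of cost $1$. Let $Y$ be the set of star centers it visits, and make the corresponding Boolean variables true.

Identify equally labeled vertices. Then merge into $*$ all private labels and all $z_{i,j,\ell}$ with $j\ne x_i$. Every request and every cycle edge used by the tour becomes a loop. So the used edges of cost $1$ form a connected graph on the following nodes: $*$, the $M$ clauses, the $aM$ labels $z_{i,x_i,\ell}$, and $Y$. It follows that $M+aM+|Y|\le K-1$, that is, $|Y|\le\theta$.

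Take a path from $Q_\ell$ to $*$ in this graph. It avoids the nodes $z_{i,x_i,\ell'}$, since they have degree $1$. Its first edge therefore leads to a center in $Y$ or is a wire $(i,j,\ell)$ with $j\ne x_i$. In both cases $Q_\ell$ contains a true literal.
\end{proof}

\subsection{Moving to a Prescribed Topology}

A \emph{minor model} of $B_0$ in $B_1$ assigns disjoint subtrees $T_v$ of $B_1$ to the vertices $v$ of $B_0$, and an edge between $T_u$ and $T_v$ to each edge $uv$ of $B_0$.

\begin{lemma}\label{lem:minor}
Given an instance from Lemma~\ref{lem:gadget} and a minor model of $B_0$ in a connected simple graph $B_1$, one can construct in polynomial time an equivalent instance with unit edge costs on a subdivision of $B_1$.
\end{lemma}

\begin{proof}
Choose one vertex in each $T_v$ and move the ends of the requests to these vertices. Let $\Lambda=(\beta+p)|V(B_1)|+1$. Give cost $1$ to the edges of the trees $T_v$, cost $\Lambda c(e)$ to the edge assigned to $e$, and cost $\Lambda(\beta+1)$ to all other edges. The new threshold is $\Lambda(\beta+1)-1$.

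A tour of cost at most $\beta$ in $B_0$ has at most $\beta+p$ steps. Joining consecutive steps inside the trees $T_v$ adds less than $\Lambda$ in total, so the resulting tour meets the new threshold. Conversely, a tour that meets the new threshold uses only edges of the model. Contracting the trees turns it into a tour of cost less than $\beta+1$, hence at most $\beta$, in $B_0$. Finally, subdivide every edge into edges of cost $1$.
\end{proof}

\begin{proposition}\label{prop:embed}
In each of the following cases, a clause system can be transformed into an equivalent instance of SCP$(H)$ with unit edge costs. The time is polynomial in the sizes of the system and of $H$.
\begin{enumerate}
\item[(a)] The topology $H$ is given, $b=0$, and $a<r(H)$.
\item[(b)] The topology $H$ is given, $a=0$, $1\le b\le\tau(H)/2$, and each variable occurs in at most three clauses.
\item[(c)] Integers $r\ge a$ and $k\ge b+1$ with $2r+k\ge4$ are given. Here the reduction chooses $H$, with cycle rank $r$, exactly $k$ branch vertices, and $\tau(H)=k$.
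\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minor}, it suffices to find a minor model of $B_0$ in a simple subdivision of $H$. The isolated edges and vertices of $B_0$ fit into any sufficiently long unused path. In (a) and (b), we begin by subdividing every edge of $H$ exactly $|V(B_0)|+2$ times.

(a) Let $T_o$ be the subdivision of a spanning tree of $H$. The other $r(H)\ge a+1$ edges of $H$ provide the $a$ cycles and one unused path.

(b) Let $D$ be the set of vertices of degree at least $4$, and let $\mathcal M$ be a maximal matching of $H$ on the vertices of degree $3$. The set $D$ and the ends of $\mathcal M$ form a branch cover, so $|D|+|\mathcal M|\ge\tau(H)/2\ge b$. Use each vertex of $D$ and each subdivided edge of $\mathcal M$ as the center of a star. At least four edge ends leave each center. Take the first subdivision vertex on each of them as a leaf. These stars are disjoint. Since there is a branch vertex, some edge of $H$ lies outside $\mathcal M$, and its middle part is an unused path.

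(c) Add unused variables until $a=r$ and $b=k-1$. In $B_0$, add leaves until every star has at least four, and join each star center to $o$. Attach to $o$ one path that contains all isolated edges and vertices. The resulting graph has cycle rank $r$. Its branch vertices are $o$ and the $k-1$ centers, and all of them have degree at least $4$.
\end{proof}

\subsection{Optimality of the Running Time}

It remains to encode a formula while wasting almost none of the $3^a2^b$ assignments. We group the variables as Lokshtanov, Marx and Saurabh do \cite{LMS18}. For the Boolean variables, we use blocks of fixed Hamming weight, as in the reduction to hitting set of Cygan et al.\ \cite{CDL16}.

\begin{lemma}\label{lem:encode}
For all $q$ and $\delta>0$ there is a constant $\gamma$ with the following property. If $a\log_23+b\ge(1+\delta)N+\gamma$, then a $q$-CNF formula with $N$ variables can be transformed, in time polynomial in its size and in $a+b$, into an equivalent clause system with at most $a$ ternary and at most $b$ Boolean variables.
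\end{lemma}

\begin{proof}
We may assume that the formula has a clause and that no clause is empty or tautological. Choose $s$ so large that
\[
(1+\delta)\lfloor s\log_23\rfloor\ge s\log_23
\qquad\text{and}\qquad
(1+\delta)\left\lfloor\log_2\tbinom{2s}{s}\right\rfloor\ge2s,
\]
and let $\gamma=4s$. Form $\lfloor a/s\rfloor$ blocks of $s$ ternary variables and $\lfloor b/(2s)\rfloor$ blocks of $2s$ Boolean variables. Set $\theta=s\lfloor b/(2s)\rfloor$. For every $s+1$ variables of a Boolean block, add their disjunction as a clause. Together with the budget, these clauses say that each Boolean block has exactly $s$ true variables.

A ternary block thus has $3^s$ states, and a Boolean block has $\binom{2s}{s}$ states. The condition that a block is not in state $\sigma$ is a disjunction of literals. For a ternary block, take the literals $x_i\ne\sigma_i$. For a Boolean block, take the variables that are false in $\sigma$.

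By the choice of $s$ and $\gamma$, we can distribute the $N$ variables of the formula so that a block with $w$ states receives at most $\log_2w$ of them. Fix a surjection from the states of each block onto the assignments of the variables it receives. A clause of the formula involves at most $q$ blocks. For every combination of their states that falsifies it, add the clause saying that one of these blocks is in a different state. This adds a constant number of clauses per original clause. The system is satisfiable exactly when the formula is.
\end{proof}

Call a sequence of topologies $H_1,H_2,\dots$ \emph{explicit} if $H_t$ can be constructed in time polynomial in $t$.

\begin{theorem}\label{thm:lower}
Let $0<\eps<1$. The following statements hold even for unit edge costs and distinct requests.
\begin{enumerate}
\item[(a)] Under SETH, SCP cannot be solved in $(3^r2^k)^{1-\eps}n^{O(1)}$ time. This remains true on trees with $\tau=k$, and on instances with $\tau=k=1+\lfloor\alpha r\rfloor$ for any fixed rational $\alpha\ge0$.
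\item[(b)] Let $(H_t)$ be any explicit sequence with $r(H_t)=(1+o(1))t$. Under SETH, SCP on these topologies cannot be solved in $3^{(1-\eps)r}n^{O(1)}$ time.
\item[(c)] Let $(H_t)$ be any explicit sequence with $r(H_t)+\tau(H_t)=\Theta(t)$. Then SCP on these topologies is NP-hard. Under ETH, it cannot be solved in $2^{o(r+\tau)}n^{O(1)}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take a $q$-CNF formula with $N$ variables, where $N$ is large, and let $\delta=\eps$. Choose the smallest pair $(r,k)$ of the required form with $r\log_23+k-1\ge(1+\eps)N+\gamma$. Then $3^r2^k=O(2^{(1+\eps)N})$. Apply Lemma~\ref{lem:encode} with $a=r$ and $b=k-1$, and then Proposition~\ref{prop:embed}(c). The assumed algorithm decides the formula in $2^{(1-\eps^2)N}N^{O(1)}$ time. The saving in the exponent does not depend on $q$, which contradicts SETH.

(b) Choose the least $t$ with $(r(H_t)-1)\log_23\ge(1+\eps)N+\gamma$. Then $t=O(N)$ and $3^{r(H_t)}=2^{(1+\eps+o(1))N}$. Apply Lemma~\ref{lem:encode} with $a=r(H_t)-1$ and $b=0$, and then Proposition~\ref{prop:embed}(a). We conclude as before.

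(c) Take a $3$-CNF formula with $M$ clauses. We form two equivalent clause systems. The first comes from Lemma~\ref{lem:encode}. It has $a=O(M)$ ternary variables and no Boolean ones.

The second comes from the standard reduction to vertex cover. For a variable with $d$ occurrences, take a cycle of length $2d+2$ whose vertices alternately stand for its two literals. For each clause, take a clique on its literals, and join each clique vertex to a separate cycle vertex for the same literal. The formula is satisfiable exactly when the edges can be covered with half of each cycle and all but one vertex of each clique. Every cover needs at least that many vertices from each cycle and clique. The graph has $b=O(M)$ vertices and maximum degree $3$. Its vertices and edges, with this cover size as budget, form a clause system that has only Boolean variables, each in at most three clauses.

Choose $t=O(M)$ with $r(H_t)+\tau(H_t)\ge a+2b$. If $r(H_t)>a$, apply Proposition~\ref{prop:embed}(a) to the first system. Otherwise $\tau(H_t)\ge2b$, and Proposition~\ref{prop:embed}(b) applies to the second. This is a polynomial-time reduction to an instance with $r+\tau=O(M)$, which proves both claims.
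\end{proof}

\section{Discussion}

Like the algorithm of \cite{CSX}, ours extends to positive costs $c^+(e)$ and $c^-(e)$ that depend on the direction of travel. Put $c=(c^++c^-)/2$, and add the linear term $\frac12\sum_e(c^+(e)-c^-(e))f(e)$ to the cost of a circulation $f$. This term cancels in Lemma~\ref{lem:trisect}, keeps the functions $\phi_P$ convex, and is constant on each homology class. Removing flow from a directed cycle still lowers the cost, so Lemma~\ref{lem:bound} also holds.

Repeated requests are allowed throughout. If their multiplicities are given in binary and sum to $D$, we replace the bucket sort in Theorem~\ref{thm:enum} by a comparison sort. The running time then grows by $O(m\log m)+3^rr^{O(1)}\log^3(m+D)$.

Theorems~\ref{thm:main} and~\ref{thm:lower} determine, under SETH, the exponential dependence on $r$ and $k$. Under ETH they also determine the exponent for prescribed topologies up to a constant factor. Two finer questions remain open.
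\begin{enumerate}
\item What is the exact base for a particular family of bounded degree? For square grids, Corollary~\ref{cor:grid} and Theorem~\ref{thm:lower}(b) place it between $3$ and $3.24$, as a function of $r$ and under SETH.
\item Must the factor $3^r$ multiply $\MST(m)$? Our lower bounds do not exclude a running time of the form $O(\MST(m)+p)+\psi(H)$, with an absolute constant in the first term and an arbitrary function $\psi$. Theorem~\ref{thm:main} gives this form for trees.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}.
Prentice Hall, 1993.

\bibitem{AK88}
M.~J. Atallah and S.~R. Kosaraju.
Efficient solutions to some transportation problems with applications to minimizing robot arm travel.
\emph{SIAM J. Comput.}, 17(5), 1988.

\bibitem{BFFRS}
V.~Bla\v{z}ej, A.~E. Feldmann, F.~Fioravantes, P.~Rz\k{a}\.{z}ewski, and O.~Such\'y.
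Parameterized complexity of directed traveling salesman problem.
In \emph{ISAAC 2025}. arXiv:2506.22127.

\bibitem{CSX}
Y.~Chen, K.~Shi, and C.~Xu.
An optimal algorithm for the stacker crane problem on fixed topologies.
In \emph{ISAAC 2025}, LIPIcs 359, Article 18. arXiv:2410.06764.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane.
\emph{Sphere Packings, Lattices and Groups}.
Springer, third edition, 1999.

\bibitem{CDL16}
M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh, and M.~Wahlstr\"om.
On problems as hard as CNF-SAT.
\emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{Epp94}
D.~Eppstein.
Offline algorithms for dynamic minimum spanning tree problems.
\emph{J. Algorithms}, 17(2):237--250, 1994.

\bibitem{Fin92}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.}, 20(4):1893--1901, 1992.

\bibitem{Fre93}
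G.~N. Frederickson.
A note on the complexity of a simple transportation problem.
\emph{SIAM J. Comput.}, 22(1):57--61, 1993.

\bibitem{FG93}
G.~N. Frederickson and D.~J. Guan.
Nonpreemptive ensemble motion planning on a tree.
\emph{J. Algorithms}, 15(1):29--60, 1993.

\bibitem{FHK78}
G.~N. Frederickson, M.~S. Hecht, and C.~E. Kim.
Approximation algorithms for some routing problems.
\emph{SIAM J. Comput.}, 7(2):178--193, 1978.

\bibitem{Hak71}
S.~L. Hakimi.
Steiner's problem in graphs and its implications.
\emph{Networks}, 1(2):113--133, 1971.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{IK}
S.~Iwata and Y.~Kobayashi.
A weighted linear matroid parity algorithm.
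In \emph{STOC 2017}, pages 264--276. Full version: arXiv:1905.13371.

\bibitem{KLNSW}
\L.~Kowalik, S.~Li, W.~Nadara, M.~Smulewicz, and M.~Wahlstr\"om.
Many visits TSP revisited.
arXiv:2005.02329, 2020.

\bibitem{LMS18}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Trans. Algorithms}, 14(2), 2018.

\bibitem{MNSS}
I.~Mannens, J.~Nederlof, C.~Swennenhuis, and K.~Szil\'agyi.
On the parameterized complexity of the connected flow and many visits TSP problem.
arXiv:2106.11689, 2021.

\bibitem{Min86}
M.~Minoux.
Solving integer minimum cost flows with separable convex cost objective polynomially.
\emph{Math. Programming Study}, 26:237--239, 1986.

\bibitem{PS00}
H.~J. Pr\"omel and A.~Steger.
A new approximation algorithm for the Steiner tree problem with performance ratio $5/3$.
\emph{J. Algorithms}, 36(1):89--101, 2000.

\end{thebibliography}

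\end{document}
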